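# Universal second-order asymptotics for iteration stable tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreiber and Thäle determined the variance of the total surface area of a STIT tessellation. We prove the corresponding asymptotic theorem for every square-integrable quasi-local functional, in every dimension and for every non-degenerate directional distribution. Each such functional equals an explicit direction-weighted surface area, up to a remainder whose variance is of lower order than that of the surface area. This gives the exact variance constant and the limit law. In the plane, and in space when the directional distribution has a bounded density and sixth moments are controlled, the remainder satisfies a central limit theorem at volume order.

## 1. Setting and known results

Let $d\ge2$, and let $\theta$ be an even probability measure on $S^{d-1}$ whose support spans $\mathbb R^d$. Put $H(u,r)=\{x:\langle x,u\rangle=r\}$ for $r\in\mathbb R$, and let $\Lambda$ be the image of $\theta(du)\,dr$. Write $[K]$ for the set of hyperplanes meeting $K$. A ball of radius $\rho$ has $\Lambda([B])=2\rho$, and $\|z\|_\theta=\int|\langle z,u\rangle|\,\theta(du)$ is a norm.

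In the STIT process $(Y_t)$ of Nagel and Weiß [NW05], cells evolve independently, and a cell $c$ is cut by $H\in[c]$ at rate $\Lambda(dH)$. We regard $Y_t$ as the closed union of the cuts and take cells to be open. The process is *consistent*: its restriction to a convex window is the same process run in that window. Each $Y_t$ is stationary with bounded cells, and $tY_t\overset d=Y_1$. We therefore state our results for $Y=Y_1$.

Fix a convex body $W$ of volume $|W|>0$. For $R\ge2$ put
$$a_R=R^2\log R\quad(d=2),\qquad a_R=R^{2d-2}\quad(d\ge3).$$
For an even function $\zeta$ on the sphere and a tessellation $T$, let $S_\zeta(T,A)$ be the surface integral over $T\cap A$ of $\zeta$ evaluated at the unit normal.

To my knowledge, the best previous results are the following.

1. For bounded $\zeta$, Schreiber and Thäle [ST12] proved
$$\operatorname{Var}S_\zeta(Y_t,W)=\int_{[W]}\zeta(u_H)^2\iint_{(W\cap H)^2}\frac{1-e^{-t\|x-y\|_\theta}}{\|x-y\|_\theta}\,dx\,dy\,\Lambda(dH),\tag{1}$$
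where $u_H$ is a unit normal of $H$. For uniform $\theta$ they deduced $\operatorname{Var}S_1(Y,RW)\sim c_d(W)a_R$, with
$$c_2(W)=\pi|W|,\qquad c_d(W)=\frac{d-1}2\iint_{W^2}\frac{dx\,dy}{|x-y|^2}\quad(d\ge3).$$

2. In [ST13] they proved a planar central limit theorem for $S_\zeta$. For $d\ge3$ they asserted a non-Gaussian limit for $S_1$, and gave the proof for axis-parallel cuts in a cube.

3. They also treated planar vertex and edge counts [ST10] and, in the isotropic case, intrinsic volumes of maximal polytopes [ST11]. They observed that the surface area governs the fluctuations of these functionals. The proofs use closed systems of moment equations specific to them. Explicit planar axis-parallel formulae appear in [BKMT].

4. For general additive functionals with $2+\delta$ moments, Martínez and Nagel [MN] proved, under an extra assumption on $\Lambda$, that the variance in a cube of side $R$ is $O(R^{2d-\vartheta\delta/(2+\delta)})$ for every $\vartheta<1$. They list face counts and face volumes in dimension $d\ge3$ among the cases where no better bound was known.

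## 2. New results

Let $M(T,\cdot)$ be a locally finite signed measure that depends measurably on the tessellation $T$ and satisfies $M(T+x,A+x)=M(T,A)$. Put $Q=[-\frac12,\frac12)^d$ and $m(t)=\mathbb EM(Y_t,Q)$.

**Definition.** $M$ is *$p$-quasi-local* if $|M|(Y,Q)\in L^p$ and, for each $\rho\ge\sqrt d$, there is a signed kernel $M_\rho(T,\cdot)$ on $Q$, depending only on $T\cap B(0,\rho)$, such that
$$\big\|\,|M-M_\rho|(Y,Q)\,\big\|_p\le C_b\,\rho^{-b}\quad\text{for every }b>0.\tag{2}$$
It is *uniformly* quasi-local if (2) also holds for $Y_t$, uniformly in $t\in[\frac12,1]$.

No continuity is assumed. Section 8 verifies the condition for skeleton measures and for all cell functionals of polynomial growth.

Let $Y^H$ be the state at time 1 of the process started from the single hyperplane $H$. Define the *response* of $M$ by
$$\zeta_M(u)=\lim_{\rho\to\infty}\int_{\mathbb R}\Big(\mathbb EM_\rho(Y^{H(u,r)},Q)-\mathbb EM_\rho(Y,Q)\Big)\,dr.\tag{3}$$
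Finally, with $u^\perp$ a unit vector orthogonal to $u$, put
$$V_W(\zeta)=\begin{cases}\displaystyle 2|W|\int\frac{\zeta(u)^2}{\|u^\perp\|_\theta}\,\theta(du),&d=2,\\[3mm]\displaystyle\int_{[W]}\zeta(u_H)^2\iint_{(W\cap H)^2}\frac{dx\,dy}{\|x-y\|_\theta}\,\Lambda(dH),&d\ge3.\end{cases}$$
This quantity is comparable to $\|\zeta\|_{L^2(\theta)}^2$.

**Theorem 1.** *Let $M$ be 2-quasi-local. The limit $\zeta=\zeta_M$ exists in $L^2(\theta)$ and does not depend on the approximations $M_\rho$. Moreover:*

**(a)** *We have*
$$\operatorname{Var}\big(M(Y,RW)-S_\zeta(Y,RW)\big)=O(b_R),\qquad b_R=\begin{cases}R^2,&d=2,\\R^3\log R,&d=3,\\R^{2d-3},&d\ge4.\end{cases}$$

**(b)** *$a_R^{-1}\operatorname{Var}M(Y,RW)\to V_W(\zeta)$.*

**(c)** *The variables $a_R^{-1/2}\big(M(Y,RW)-\mathbb EM(Y,RW)\big)$ converge in law. For $d=2$ the limit is $\mathcal N(0,V_W(\zeta))$. For $d\ge3$ it is*
$$\Xi_\zeta=\lim_{t\to\infty}\big(S_\zeta(Y_t,W)-\mathbb ES_\zeta(Y_t,W)\big),$$
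*which is non-Gaussian whenever $\zeta\ne0$.*

**(d)** *If $M$ is uniformly quasi-local, the left derivative $m'(1)$ exists and equals $\int\zeta\,d\theta$. If in addition $\theta$ is uniform and $M$ is rotation covariant, then $\zeta\equiv m'(1)$, so*
$$a_R^{-1}\operatorname{Var}M(Y,RW)\longrightarrow m'(1)^2\,c_d(W).$$

Thus in the isotropic case the mean alone determines the asymptotic variance. The asymptotics of [ST12] are the case $M=S_1$, $m(t)=t$.

The next theorem identifies the second order of fluctuation. When $\zeta_M=0$ it is the leading one.

**Theorem 2.** *Suppose that either*

- *$d=2$ and $M$ is 2-quasi-local, or*
- *$d=3$, $\theta$ has a bounded density, and $M$ is 6-quasi-local.*

*Put $Z_R=M(Y,RW)-S_{\zeta_M}(Y,RW)$. There is $\sigma^2\in[0,\infty)$, independent of $W$, such that*
$$R^{-d}\operatorname{Var}Z_R\to\sigma^2|W|,\qquad R^{-d/2}(Z_R-\mathbb EZ_R)\Rightarrow\mathcal N(0,\sigma^2|W|).$$

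The last result needs no translation covariance.

**Theorem 3.** *Let $\rho\ge1$ and let $A$ be a Borel set of diameter at most $R$. Let $(X_x)_{x\in A}$ be jointly measurable, with $X_x$ a function of $Y\cap B(x,\rho)$ and $\int_A\mathbb EX_x^2\,dx<\infty$. Then*
$$\operatorname{Var}\int_AX_x\,dx\le C\rho^k\,\frac{a_R}{R^d}\int_A\operatorname{Var}X_x\,dx,$$
*where $k=k(d)$ and $C=C(d,\theta)$.*

Take $X_x$ to be the value of an additive functional on the lattice cube containing $x$. Theorem 3 then improves the bound of [MN] to $O(a_R)$, with only second moments and no extra assumption on $\Lambda$. By (1), this order is optimal.

The martingale viewpoint is due to Schreiber and Thäle, and Theorem 1(a) is analogous to Taqqu's reduction principle for Gaussian sequences [T]. The main new tools are Lemmas 4 and 5, which replace the closed moment equations.

## 3. Preliminaries

Balls are open, and $B_x=B(x,\rho)$ with $\rho\ge1$. We write $\alpha\lesssim\beta$ if $\alpha\le C\rho^k\beta$, where $k$ depends only on $d$ and $C$ only on $d,\theta,W$. Keeping the dependence on $\rho$ polynomial will let us pass from local to quasi-local functionals.

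**The martingale.** A *cut* of a tessellation $T$ is a set $f=c\cap H$, with $c$ a cell and $H\in[c]$. Let $\kappa(T,df)=\sum_c\Lambda|_{[c]}(dH)$ be the jump kernel and $P_t$ the semigroup. For a function $F$ of the tessellation in a bounded window, put
$$D_sF(T,f)=P_{1-s}F(T\cup f)-P_{1-s}F(T).$$
For a function $\varphi$ of the past up to time $s$ and of a cut, put
$$\nu_s(\varphi)=\mathbb E\int\varphi\;\kappa(Y_s,df).$$

If $F(Y)\in L^2$, then $F_s=P_{1-s}F(Y_s)$ is a martingale from $\mathbb EF(Y)$ to $F(Y)$. By martingale representation for marked point processes [JS, Theorem III.4.37], it is the compensated sum of its jumps $D_sF$. Its predictable variation has density $\int(D_sF)^2\kappa(Y_s,df)$, so
$$\operatorname{Var}(F_b-F_a)=\int_a^b\nu_s\big((D_sF)^2\big)\,ds.\tag{4}$$

**Histories.** The *history* of a convex window $V$ is the ordered list $\omega=(f_1,\dots,f_n)$ of its cuts, without their times. We also write $\omega$ for the resulting tessellation. Put
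$$\mu_n(d\omega)=\kappa(\varnothing,df_1)\,\kappa(f_1,df_2)\cdots\kappa(f_1\cup\dots\cup f_{n-1},df_n).$$
Let $q_i\le(i+1)\Lambda([V])$ be the total jump rate after $i$ cuts. Integrating out the jump times shows that the history at time $t$ has $\mu_n$-density
$$\pi_t(\omega)=t^n\int\exp\Big(-t\sum_{i=0}^nq_i\tau_i\Big)\,d\tau_1\cdots d\tau_n.$$
The integral is over $\tau_i\ge0$ with $\tau_0+\dots+\tau_n=1$. Hence
$$\frac{t^n}{n!}e^{-(n+1)t\Lambda([V])}\le\pi_t(\omega)\le\frac{t^n}{n!},\qquad t\mapsto t^{-n}\pi_t(\omega)\text{ is nonincreasing}.\tag{5}$$
The monotonicity holds for any initial tessellation, with $n$ the number of new cuts.

Call $\varphi$ *$x$-local* if it depends only on the history of $B_x$ and on $f\cap B_x$, and vanishes when $f\cap B_x=\varnothing$. By consistency, $D_sX$ is $x$-local whenever $X$ is a function of $Y\cap B_x$.

## 4. Two lemmas and the proof of Theorem 3

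For a function $\xi$ of the tessellation in $B_0$, write $\|\xi\|_p=\|\xi(Y)\|_p$ and
$$g_s(H)=P_{1-s}\xi(H\cap B_0)-P_{1-s}\xi(\varnothing).$$
Note that $g_s$ vanishes outside $[B_0]$.

**Lemma 4 (early cuts).** *There is $s_0=c(d)\rho^{-d}\le\frac12$ such that, for $2\le p\le6$ and $0\le s\le s_0$,*
$$\nu_s(|D_s\xi|^p)+\int|g_s|^p\,d\Lambda\lesssim\|\xi\|_p^p,\tag{6}$$
$$\nu_s\big(|D_s\xi|^p\,\mathbf 1\{Y_s\cap B_0\ne\varnothing\}\big)\lesssim s\|\xi\|_p^p,\tag{7}$$
$$\int|g_s-g_0|^p\,d\Lambda\lesssim s^p\|\xi\|_p^p,\tag{8}$$
$$\Big|\mathbb E\xi(Y_1)-\mathbb E\xi(Y_{1-s})-s\int g_0\,d\Lambda\Big|\lesssim s^2\|\xi\|_2.\tag{9}$$

*Proof.* The number of cells in a unit ball is dominated by a Yule process of rate 2, which has geometric marginals. So the number $N'$ of cuts there by time 1 satisfies $\mathbb Ee^{aN'}\le2$ for an absolute constant $a>0$.

Cover $B_0$ by $j\le C\rho^d$ unit balls. The number $N$ of cuts in $B_0$ by time 1 is at most the sum of their counts. Hölder's inequality gives $\mathbb Ee^{aN/j}\le2$.

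Choose $\delta=c'(d)\rho^{-d}\le\frac12$ with $(1-\delta)^{-2}\le e^{a/j}$ and $e^{2\rho\delta}\le2$. Start the process from a history $\omega$ with $n$ cuts. Its $n+1$ cells evolve independently, and by consistency each receives stochastically at most $N$ cuts in unit time. Thus the number $N_{\rm new}$ of cuts made within time $1-\delta$ satisfies
$$\mathbb E_\omega(1-\delta)^{-2N_{\rm new}}\le2^{n+1}.$$
For $s\le\delta$, the monotonicity in (5), Cauchy–Schwarz and Jensen's inequality give
$$P_{1-s}|\xi|(\omega)\le\mathbb E_\omega\big[(1-\delta)^{-N_{\rm new}}|\xi(Y_{1-\delta})|\big]\le U(\omega):=2^{(n+1)/2}\big(P_{1-\delta}|\xi|^p(\omega)\big)^{1/p}.$$

By the Markov property, $\sum_n\int\pi_\delta\,P_{1-\delta}|\xi|^p\,d\mu_n=\|\xi\|_p^p$. The lower bound in (5) therefore gives
$$A_n:=\int U^p\,d\mu_n\le n!\,\delta^{-n}16^{n+1}\|\xi\|_p^p.$$
By the upper bound in (5), histories with $n$ cuts contribute to $\nu_s(|D_s\xi|^p)$ at most
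$$2^{p-1}\frac{s^n}{n!}\big(A_{n+1}+2\rho(n+1)A_n\big)\le C\delta^{-1}(n+1)(16s/\delta)^n\|\xi\|_p^p.$$
Set $s_0=\delta/32$. Summing over $n\ge0$ and over $n\ge1$ gives the bounds on $\nu_s$ in (6) and (7). The bound for $n=0$ also applies to $\int|g_s|^p\,d\Lambda$.

For $n\in\{0,1\}$ and $\mu_n$-almost every $\omega$, the backward equation gives
$$P_1\xi(\omega)-P_{1-s}\xi(\omega)=\int_0^s\!\int D_r\xi(\omega,f)\,\kappa(\omega,df)\,dr.$$
It extends from bounded $\xi$ by dominated convergence, using $U$. By Hölder's inequality and the bounds on $A_0,A_1,A_2$, the right side has $L^p(\mu_n)$-norm $\lesssim s\|\xi\|_p$. This proves (8). For $n=0$ the right side is $\int_0^s\int g_r\,d\Lambda\,dr$, so (9) follows from (8). ∎

Put $e_s(z)=\exp\big(-s(\|z\|_\theta-2\rho)_+\big)$.

**Lemma 5 (decoupling).** *Let $\omega$ be the history of $B_x$ at time $s$. Let $E_y$ be the event that the hyperplane of some cut in $\omega$ meets $B_y$. For each cell $c$ of $Y_s$ meeting $B_x$, let $\psi_c=\psi(\omega,c\cap B_x)\ge0$. Then, summing over these cells,*
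$$\mathbb E\sum_c\psi_c\mathbf 1\{c\cap B_y\ne\varnothing\}\le e_s(x-y)\,\mathbb E\sum_c\psi_c,$$
$$\mathbb E\sum_c\psi_c\mathbf 1\{c\cap B_y\ne\varnothing,\ Y_s\cap B_y\ne\varnothing\}\le e_s(x-y)\,\mathbb E\Big[(2\rho s+\mathbf 1_{E_y})\sum_c\psi_c\Big].$$

*Proof.* Work in a large ball containing $B_x\cup B_y$. Let $c_z$ be the cell containing $z$. A sum over cells meeting $B_x$ is the integral over $z\in B_x$ of the summand at $c_z$, divided by $|c_z\cap B_x|$. It therefore suffices to bound, for fixed $z$, the conditional probabilities of the two events for $c_z$ given $\omega$.

Construct the process from two independent Poisson processes $\eta,\eta'$ of intensity $dr\,\Lambda(dH)$. The current cell $c_z$ is cut by

- the hyperplanes of $\eta$ that meet $c_z\cap B_x$, and
- the hyperplanes of $\eta'$ that meet $c_z$ but miss $c_z\cap B_x$.

Pieces that are cut off evolve independently. This construction has the correct rates.

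The evolution of $c_z\cap B_x$ depends only on $\eta$. Pieces cut off by $\eta'$ miss $B_x$. By consistency, the law of the evolution inside $B_x$ of any other piece depends only on its trace on $B_x$ and its birth time, and $\eta$ determines both. Hence $\omega$ is independent of $\eta'$.

If $c_z$ meets $B_y$, then up to time $s$ the process $\eta'$ contains no hyperplane separating $B_x$ from $B_y$. These hyperplanes have measure
$$\int(|\langle x-y,u\rangle|-2\rho)_+\,\theta(du)\ge(\|x-y\|_\theta-2\rho)_+.$$
This proves the first bound.

If $Y_s$ also meets $B_y$, then so does $\partial c_z$. So either $E_y$ occurs, or a hyperplane of $\eta'$ meets $B_y$ by time $s$. The latter event has probability at most $2\rho s$. It is independent of $\omega$ and of the separating hyperplanes, which miss $B_y$. ∎

Apply Lemma 5 for each fixed $H$ and integrate. For $x$-local $\varphi\ge0$, with $I_y=\mathbf 1\{f\cap B_y\ne\varnothing\}$, we obtain
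$$\nu_s(\varphi I_y)\le e_s(x-y)\,\nu_s\big(\varphi\mathbf 1\{H\in[B_y]\}\big),\tag{10}$$
$$\nu_s\big(\varphi I_y\mathbf 1\{Y_s\cap B_y\ne\varnothing\}\big)\le e_s(x-y)\,\nu_s\big(\varphi\mathbf 1\{H\in[B_y]\}(2\rho s+\mathbf 1_{E_y})\big).\tag{11}$$

Now let $\alpha_x$ be $x$-local for each $x\in A$, where $\operatorname{diam}A\lesssim R$. By Cauchy–Schwarz,
$$\Big(\int_A\alpha_x\,dx\Big)^2\le\iint_{A^2}\alpha_x^2\,\mathbf 1\{\alpha_y\ne0\}\,dx\,dy.\tag{12}$$
For fixed $H$, the set $\{y:H\in[B_y],\ |y-x|\le r\}$ has volume at most $C\rho r^{d-1}$. Also $e_s(z)\le e^{-s\|z\|_\theta/2}$ when $\|z\|_\theta\ge4\rho$. Integrating (10) over $y$ therefore gives, for $0<s\le1$,
$$\nu_s\Big(\Big(\int_A\alpha_x\,dx\Big)^2\Big)\lesssim\min(R,1/s)^{d-1}\int_A\nu_s(\alpha_x^2)\,dx.\tag{13}$$

**Proof of Theorem 3.** Centre the $X_x$ and put $F=\int_AX_x\,dx$. By Fubini's theorem, $D_sF=\int_AD_sX_x\,dx$. Combining (13) with (4) for each $X_x$ gives, for every $\varepsilon\in(0,1]$,
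$$\int_\varepsilon^1\nu_s\big((D_sF)^2\big)\,ds\lesssim\varepsilon^{1-d}\int_A\operatorname{Var}X_x\,dx.\tag{14}$$
Take $\varepsilon=s_0$, noting that $s_0^{1-d}\lesssim1$. On $[0,s_0]$ use (13), (6) and
$$\int_0^1\min(R,1/s)^{d-1}\,ds\le Ca_R/R^d.$$
The theorem follows from (4). ∎

## 5. The reduction: proof of Theorem 1(a)

### The response

For $\xi$ as in Lemma 4, put $\zeta[\xi](u)=\int g_0(H(u,r))\,dr$. This function is even in $u$ and linear in $\xi$. By consistency, it is unchanged when $\rho$ is increased. By (6),
$$\|\zeta[\xi]\|_{L^p(\theta)}\lesssim\|\xi\|_p.$$

Put $\zeta_\rho=\zeta[M_\rho(\cdot,Q)]$. If $M$ is $p$-quasi-local, then (2) gives $\|\zeta_\rho-\zeta_{\rho'}\|_p=O(\rho^{-b})$ for all $b$, uniformly in $\rho'\in[\rho,2\rho]$. The same estimate compares two different approximating families. Hence the limit (3) exists in $L^p(\theta)$ and does not depend on the family.

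We need two facts about $S_\zeta$. The first is
$$\|S_{|\zeta|}(Y,Q)\|_p\le C\|\zeta\|_{L^p(\theta)}.\tag{15}$$
To see this, let $u_1,\dots,u_N$ be the normals of the cuts in $B(0,\sqrt d)$. Then $S_{|\zeta|}(Y,Q)^p\le CN^{p-1}\sum_i|\zeta(u_i)|^p$. In a state with $n$ cuts, new normals arrive at rate at most $C(n+1)\theta(du)$. After the next cut, the conditional mean of $N^{p-1}$ is at most $C(n+2)^{p-1}$, by Minkowski's inequality over the cells. The compensation formula bounds the $p$-th moment by $C\|\zeta\|_p^p\,\mathbb E(N+2)^p$, which proves (15).

The second fact is that the drift of $S_\zeta(Y_t,A)$ equals $|A|\int\zeta\,d\theta$ in every state. So for $\xi=S_\zeta(\cdot,Q)$ we have $g_0(H)=\zeta(u_H)\operatorname{vol}_{d-1}(H\cap Q)$. Integrating over parallel hyperplanes shows that *the response of $S_\zeta$ is $\zeta$*.

### Reduction to local kernels

For a signed kernel $L(T,\cdot)$ on $Q$, put $\|L\|_p=\|\,|L|(Y,Q)\|_p$ and
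$$X_x=L\big(Y-x,\,Q\cap(RW-x)\big),\qquad F_L=\int X_x\,dx.$$
Then $\|F_L\|_2\le CR^d\|L\|_2$. If $L$ is the restriction of a covariant measure $M$, then $F_L=M(Y,RW)$ by Fubini's theorem.

Let $\rho_j=2^j\sqrt d$, and define kernels $L_j$ on $Q$ by
$$L_0+\dots+L_j=M_{\rho_j}-S_{\zeta_{\rho_j}}.$$
Each $L_j$ depends only on $T\cap B(0,\rho_j)$ and has response zero. By (2) and (15), $\|L_j\|_p=O(\rho_j^{-b})$ for every $b$, and
$$M(Y,RW)-S_{\zeta_M}(Y,RW)=\sum_{j\ge0}F_{L_j}\quad\text{in }L^2.\tag{16}$$
Theorem 1(a) follows by summing standard deviations in (16) and using the next proposition.

**Proposition 6.** *Let $L$ depend only on $T\cap B_0$, with $\rho\ge\sqrt d$. Suppose that $\xi=L(\cdot,Q)$ has $\zeta[\xi]=0$. Then $\operatorname{Var}F_L\lesssim b_R\|L\|_2^2$.*

*Proof.* By (14), the times $s\ge s_0$ contribute $\lesssim R^d\|L\|_2^2$ to (4).

Let $s\le s_0$, let $f=c\cap H$ be a cut, and let $x_H$ be the orthogonal projection of $x$ onto $H$. Integrating first in the normal direction gives, for almost every $H$,
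$$\int\mathbf 1\{x_H\in f\cap RW\}\,g_0(H-x)\,dx=\operatorname{vol}_{d-1}(f\cap RW)\,\zeta[\xi](u_H)=0.$$
Consequently $D_sF_L=\int\alpha_x\,dx$, where
$$\alpha_x=D_sX_x-\mathbf 1\{x_H\in f\cap RW\}\,g_0(H-x).$$
If $g_0(H-x)\ne0$, then $x_H\in B_x$. So $\alpha_x$ is $x$-local, and it vanishes when $B_x$ misses $RW$.

Let $\partial_R=\{x:B_x\cap\partial(RW)\ne\varnothing\}$. By convexity, $|\partial_R|\lesssim R^{d-1}$. Write $\alpha_x=\alpha_x^{(1)}+\alpha_x^{(2)}+\alpha_x^{(3)}$ according to the following cases. The bounds hold for $2\le p\le6$.

1. *$x\in\partial_R$.* At most one cell contains $x_H$, so (6) gives $\nu_s(|\alpha^{(1)}_x|^p)\lesssim\|L\|_p^p$.

2. *$B_x\subset RW$ and $Y_s\cap B_x=\varnothing$.* Here $X_x=\xi(Y-x)$, and a cut meeting $B_x$ contains all of $H\cap B_x$. So $\alpha_x=I_x\,(g_s-g_0)(H-x)$, and (8) gives $\nu_s(|\alpha^{(2)}_x|^p)\lesssim s^p\|L\|_p^p$.

3. *$B_x\subset RW$ and $Y_s\cap B_x\ne\varnothing$.* This event has probability at most $2\rho s$. So (6) and (7) give $\nu_s(|\alpha^{(3)}_x|^p)\lesssim s\|L\|_p^p$.

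Taking $p=2$ and using (13), we obtain
$$\nu_s\big((D_sF_L)^2\big)\lesssim\min(R,1/s)^{d-1}\,(R^{d-1}+sR^d)\,\|L\|_2^2.\tag{17}$$
The integral of the right side over $[0,1]$ is $O(b_R)\|L\|_2^2$. ∎

## 6. Proof of Theorem 1(b)–(d)

Since $b_R=o(a_R)$, it suffices to prove (b) and (c) for $S_\zeta$. Formula (1) extends to $\zeta\in L^2(\theta)$ by truncation, using (15) and scaling.

**The plane.** By (1),
$$\operatorname{Var}S_\zeta(Y,RW)=\int\zeta(u)^2\int_{\mathbb R}\big|RW\cap(RW+\tau u^\perp)\big|\,\frac{1-e^{-|\tau|\|u^\perp\|_\theta}}{|\tau|\,\|u^\perp\|_\theta}\,d\tau\,\theta(du).$$
The overlap area is $R^2|W|-O(R|\tau|)$ and vanishes for $|\tau|>R\operatorname{diam}W$. So the inner integral equals $2|W|R^2\log R/\|u^\perp\|_\theta+O(R^2)$, uniformly in $u$. This proves (b).

For bounded $\zeta$, the convergence to $\mathcal N(0,V_W(\zeta))$ in (c) is [ST13, Theorem 5]. It extends to $L^2(\theta)$ by truncation, because $a_R^{-1}\operatorname{Var}S_\zeta(Y,RW)\le C\|\zeta\|_2^2$.

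**Dimension $d\ge3$.** The process $\bar S_t=S_\zeta(Y_t,W)-t|W|\int\zeta\,d\theta$ is a martingale. By (1), its variance increases to $V_W(\zeta)<\infty$, so it converges in $L^2$ to a limit $\Xi_\zeta$. The scaling relation
$$S_\zeta(Y,RW)\overset d=R^{d-1}S_\zeta(Y_R,W)$$
gives (b) and the convergence in (c).

For non-Gaussianity we show that a tail is too heavy, which is also the strategy of [ST13]. Changing sign and translating if necessary, assume that $\zeta\ge a>0$ on a set $U$ with $\theta(U)>0$, and that $B(0,2b)\subset W\subset B(0,b')$.

Partition the sphere into $O(n^{d-1})$ sets of diameter less than $b/(b'(2n+1))$. One of them meets $U$ in a set $U_n$ with $\theta(U_n)\ge cn^{1-d}$. For $1\le j\le n$ put
$$\mathcal A_j=\Big\{H(u,r):u\in U_n,\ \frac{2jb}{2n+1}\le r\le\frac{(2j+1)b}{2n+1}\Big\}.$$
Then $\Lambda(\mathcal A_j)\ge cn^{-d}$. Hyperplanes from different $\mathcal A_j$ do not meet inside $W$, and each has a section with $W$ that contains a $(d-1)$-ball of radius $b$.

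Consider the event that the history of $W$ at time 1 consists of exactly $n$ cuts, the $j$-th coming from $\mathcal A_j$. By (5), it has probability at least $e^{-Cn\log n}$ for $n\ge2$. On this event every cut is a full section of $W$, so $\bar S_1\ge c'n-C$. Conditional Jensen gives
$$\mathbb Ee^{\sqrt n\,\Xi_\zeta}\ge\mathbb Ee^{\sqrt n\,\bar S_1}\ge\exp\big(c'n^{3/2}-C'n\log n\big).$$
For a Gaussian variable the left side would be $e^{O(n)}$. This completes the proof of (c).

**Part (d).** Apply (9) to $\xi=M_\rho(\cdot,Q)$. For $s\le s_0(\rho)$, uniform quasi-locality gives
$$\Big|\frac{m(1)-m(1-s)}s-\int\zeta_\rho\,d\theta\Big|\le C\rho^ks+C_b\,\frac{\rho^{-b}}s.$$
Choose $\rho=s^{-\beta}$ with $0<\beta<1/\max(k,d)$, and then $b>1/\beta$. Letting $s\downarrow0$ gives $m'(1)=\int\zeta\,d\theta$.

In the rotation covariant isotropic case, take $W$ to be a centred ball. For every rotation $O$, part (a) then also holds with $\zeta\circ O$ in place of $\zeta$. Hence $V_W(\zeta-\zeta\circ O)=0$ for all $O$, so $\zeta$ is constant almost everywhere. Finally, $V_W(1)=c_d(W)$ for every $W$, by [ST12]. ∎

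## 7. Proof of Theorem 2

Put $p=2$ if $d=2$, and $p=6$ if $d=3$. We first treat $F=F_L$, with $L$ as in Proposition 6.

### Step 1: early times are negligible

We claim that, for $\varepsilon\le s_0$,
$$\int_0^\varepsilon\nu_s\big((D_sF)^2\big)\,ds\lesssim\big(\varepsilon^{1/3}R^d+R^{d-1/2}\big)\|L\|_p^2.\tag{18}$$
For $d=2$ this follows from (17). Let $d=3$ and normalise $\|L\|_6=1$.

Fix $x,y$ and put $r=1+|x-y|$. For $s\le s_0$ we have $e_s(x-y)\le Ce^{-csr}$. Since $\theta$ has a bounded density,
$$\lambda:=\Lambda([B_x]\cap[B_y])\le2\rho\,\theta\{u:|\langle u,x-y\rangle|\le2\rho\}\lesssim1/r.$$

Let $N$ be the number of cuts in $B_x$ at time $s$, and put $J=\{I_x=1,\ H\in[B_y]\}$. The $i$-th cut can occur in at most $i$ cells. So the image of $\mu_{n+1}$ under the map recording the hyperplanes is at most $(n+1)!\,(\Lambda|_{[B_x]})^{\otimes(n+1)}$. By (5),
$$\nu_s(J,\,N=n)\le(n+1)(2\rho s)^n\lambda,\qquad\nu_s(J\cap E_y,\,N=n)\le n(n+1)\,s\,(2\rho s)^{n-1}\lambda^2.$$
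Since $2\rho s\le\frac12$, summing over $n$ gives
$$\nu_s(J)\lesssim1/r,\qquad\nu_s(J,\,N\ge1)\lesssim s/r,\qquad\nu_s(J\cap E_y)\lesssim s/r^2.$$

Put $K_i=\nu_s\big((\alpha_x^{(i)})^2\mathbf 1\{\alpha_y^{(i)}\ne0\}\big)$. Apply (10) for $i=1,2$ and (11) for $i=3$. Then use Hölder's inequality in the form $\nu_s(\alpha^2\mathbf 1_E)\le\nu_s(\alpha^6)^{1/3}\nu_s(E)^{2/3}$, with the three moment bounds from Proposition 6. This yields
$$K_1\lesssim e^{-csr}r^{-2/3}\,\mathbf 1\{x,y\in\partial_R\},\qquad K_2+K_3\lesssim e^{-csr}\big(s^2r^{-2/3}+sr^{-4/3}\big).$$

The integral of the second bound over $y\in\mathbb R^3$ is $O(s^{-2/3})$. Integrating further over $x\in RW$ and $s\le\varepsilon$ gives $O(\varepsilon^{1/3}R^3)$.

For the first bound, convexity gives $|\partial_R\cap B(x,\tau)|\lesssim\tau^2$ for $\tau\ge1$. Its integral over $s,x,y$ is therefore
$$\lesssim\iint_{\partial_R\times\partial_R}r^{-5/3}\,dx\,dy\lesssim R^{7/3}.$$
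Applying (12) to each $\alpha^{(i)}$ proves (18).

Together, (14) and (18) give
$$\operatorname{Var}F_L\lesssim R^d\|L\|_p^2.\tag{19}$$

### Step 2: late times are Gaussian

Fix $L$ and $\varepsilon>0$. Put $\xi_x=\xi(Y-x)$ and $G=\int_{RW}\xi_x\,dx$. The integrand of $F-G$ is supported in $\partial_R$. By (14), the martingale increment of $F-G$ over $[\varepsilon,1]$ has variance $O(R^{d-1})$. We may therefore work with the martingales $R^{-d/2}(G_t-G_\varepsilon)$, $t\in[\varepsilon,1]$.

Let $v(s)=\nu_s((D_s\xi)^2)$, so that $\int_0^1v=\operatorname{Var}\xi(Y)$. By (10) and $2|ab|\le a^2+b^2$,
$$k_s(y):=\nu_s\big(|D_s\xi_0|\,|D_s\xi_y|\big)\le v(s)\,e_s(y).$$
Hence $k$ is integrable over $[\varepsilon,1]\times\mathbb R^d$. For cuts of the whole-space tessellation, put
$$\Delta_s=\int_{\mathbb R^d}D_s\xi_y\,dy,\qquad\Delta_s^*=\int_{\mathbb R^d}|D_s\xi_y|\,dy,\qquad\Gamma_s(x)=\int D_s\xi_x\,\Delta_s\;\kappa(Y_s,df).$$
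The field $\Gamma_s(x)$ is a function of $Y_s-x$, and $\mathbb E|\Gamma_s(0)|\le\int k_s(y)\,dy$.

The predictable variation of $G$ over $[\varepsilon,t]$ differs from $\int_\varepsilon^t\int_{RW}\Gamma_s(x)\,dx\,ds$, in $L^1$, by at most
$$\int_\varepsilon^1\int_{RW}\int_{(RW)^c}k_s(y-x)\,dy\,dx\,ds=o(R^d).$$
Each $Y_s$ is mixing [LR], hence ergodic. The mean ergodic theorem and dominated convergence in $s$ show that the variation, divided by $R^d$, converges in $L^1$ to $|W|\int_\varepsilon^t\mathbb E\Gamma_s(0)\,ds$.

Since $|D_sG|\le\Delta_s^*$, dominated convergence also gives, for every $a>0$,
$$R^{-d}\int_\varepsilon^1\nu_s\big((D_sG)^2\mathbf 1\{|D_sG|>aR^{d/2}\}\big)ds\le|W|\int_\varepsilon^1\nu_s\big(|D_s\xi_0|\,\Delta_s^*\mathbf 1\{\Delta_s^*>aR^{d/2}\}\big)ds\to0.$$

Thus the predictable variations converge to a continuous deterministic function, and the Lindeberg condition holds. The martingale central limit theorem [JS, Theorem VIII.3.22] gives
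$$R^{-d/2}(F_1-F_\varepsilon)\Rightarrow\mathcal N(0,\sigma_\varepsilon^2|W|),\qquad\sigma_\varepsilon^2=\int_\varepsilon^1\mathbb E\Gamma_s(0)\,ds.$$
The variances converge as well, since the variations converge in $L^1$.

### Step 3: removing the truncations

We use the standard approximation principle twice: convergence to a centred normal law, together with convergence of variances, is preserved under approximations whose $L^2$ error is arbitrarily small as $R\to\infty$.

By (4), $\sigma_\varepsilon^2$ increases as $\varepsilon\downarrow0$, and by (19) it is bounded. Estimate (18) therefore proves both assertions of the theorem for $F_L$.

This applies to every partial sum in (16). By (19), the tail over $j>n$ has standard deviation at most
$$CR^{d/2}\sum_{j>n}\rho_j^k\|L_j\|_p,$$
and the sum tends to zero as $n\to\infty$. Theorem 2 follows. ∎

## 8. Applications

### Cell functionals

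Let $M(T,\cdot)=\sum_c\chi_c$. Here $\chi_c$ is a signed measure on $\bar c$ that depends measurably and covariantly on $c$. Assume that its total variation is bounded by a polynomial in the diameter and the number of facets of $c$. This covers cell counts, numbers and volumes of the $k$-faces of cells, intrinsic volumes, and indicators of arbitrary size or shape classes.

**Proposition 7.** *Such an $M$ is uniformly $p$-quasi-local for every $p$. Let $h(c)=\chi_c(\mathbb R^d)$, let $\gamma$ be the cell intensity of $Y$, and let $Z$ be its typical cell. Then*
$$\zeta_M(u)=\gamma\,\mathbb E\int_{\{r:\,H(u,r)\in[Z]\}}\big(h(Z^+)+h(Z^-)-h(Z)\big)\,dr,$$
*where $Z^\pm$ are the two parts into which $H(u,r)$ divides $Z$.*

*Proof.* Consider the cells of $Y_t$, $t\in[\frac12,1]$, that meet $B(0,\sqrt d)$. All the following bounds are uniform in $t$. The number of these cells has all moments. Their maximal diameter $D$ has exponential tails: apply Lemma 5 with $\rho=\sqrt d$ and $\psi=1$, and sum over distant $y\in\mathbb Z^d$.

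A cell with closure in $B(0,r)$ has no more facets than there are cuts in that ball. Every $L^q$-norm of this number of cuts is $O(r^d)$, by covering with unit balls. So the facet numbers of our cells also have all moments.

Let $M_\rho$ retain only the cells with $\bar c\subset B(0,\rho)$. It agrees with $M$ on $Q$ unless $D\ge\rho-\sqrt d$. Hölder's inequality gives (2).

On either side of $H$, the tessellation $Y^H$ has the same law as $Y\cup H$. Since $M_\rho$ is a sum over cells, we may replace $Y^H$ by $Y\cup H$ in (3). Dominated convergence then gives
$$\zeta_M(u)=\mathbb E\sum_c\int_{\{r:\,H(u,r)\in[c]\}}\big(\chi_{c^+}(Q)+\chi_{c^-}(Q)-\chi_c(Q)\big)\,dr.$$
Campbell's theorem and $\int\chi_{c+x}(Q)\,dx=h(c)$ finish the proof. ∎

For the number of cells, $\zeta_M(u)$ is $\gamma$ times the mean width of $Z$ in direction $u$. The variance of the cell count therefore has exact order $a_R$ for every $\theta$ and $d$, and the limit law is non-Gaussian for all $d\ge3$.

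### Skeletons and vertices

For $0\le k<d$, the $k$-skeleton consists of the points $x$ for which the closed cells containing $x$ have an intersection of dimension at most $k$. Let $M$ be $k$-dimensional Hausdorff measure on this set.

This functional is local. If $B(0,\sqrt d)$ contains $N$ cuts, then the skeleton in $Q$ lies in the flats of dimension at most $k$ determined by their hyperplanes. So $M(Y,Q)\le C(N+1)^d$ has all moments. Scaling gives $m(t)=m(1)t^{d-k}$, whence
$$\int\zeta_M\,d\theta=(d-k)\,m(1)>0.$$
The variance again has exact order $a_R$.

For example, the isotropic spatial STIT tessellation has vertex intensity $\pi/8$ [NW08]. Theorem 1(d) gives
$$\operatorname{Var}\#\{\text{vertices of }Y\text{ in }RW\}\sim\frac{9\pi^2}{64}\,R^4\iint_{W^2}\frac{dx\,dy}{|x-y|^2}.$$

### Shape statistics

Let $\theta$ be uniform and $d\in\{2,3\}$. Let $\mathcal S$ be a measurable, similarity-invariant class of polytopes with $q=\mathbb P(Z\in\mathcal S)\in(0,1)$. Among the cells with centroid in $RW$, let $\hat q_R$ be the proportion that belong to $\mathcal S$.

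**Corollary 8.** *$R^{d/2}(\hat q_R-q)$ converges in law to a non-degenerate centred Gaussian.*

*Proof.* Let $\chi_c$ be the mass $\mathbf 1_{\mathcal S}(c)-q$ placed at the centroid of $c$. By scaling $m\equiv0$, so $\zeta_M=0$ by Theorem 1(d). Theorem 2 therefore applies to $M(Y,RW)$ itself. By Theorem 1(b), the cell count divided by $R^d$ converges in probability to $\gamma|W|$. Slutsky's lemma gives the convergence.

It remains to show that $\sigma^2>0$. Let $w(c)$ be the variance of the total mass of the descendants of a cell $c$ after time $\frac12$. This mass lies in $\mathbb Z-q$ if no cut occurs, and in $\mathbb Z-2q$ if exactly one occurs. Both events have positive probability and the two sets are disjoint, so $w(c)>0$. Conditioning on $Y_{1/2}$ gives
$$\operatorname{Var}M(Y,RW)\ge\mathbb E\sum_{c\subset RW}w(c),$$
where the sum is over cells of $Y_{1/2}$. By Campbell's theorem and Fatou's lemma, the right side is at least $c'R^d$ for large $R$. ∎

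So in three dimensions the cell count has non-Gaussian relative fluctuations of order $R^{-1}$, while shape proportions have Gaussian fluctuations of the smaller order $R^{-3/2}$.

When $\zeta_M=0$ and the hypotheses of Theorem 2 fail, in particular when $d\ge4$, we obtain only the upper bound of Theorem 1(a). The exact order in that case is not determined here.
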